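# Spatial ergodicity of the stochastic heat equation by a zero–one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Khoshnevisan, Nualart and Pu proved that the nonlinear stochastic heat equation is spatially ergodic when the correlation of the noise decays on average. Their proof rests on Poincaré inequalities and pointwise bounds for the Malliavin derivative of the solution. We give a short elementary proof of their full theorem, for both nonnegative and signed correlations. It needs no estimate on the solution beyond the one that constructs it. We also show that their criterion for nonnegative correlations is necessary for every nondegenerate nonlinearity, not only for additive noise.

## 1. Results and previous work

Let $\sigma:\mathbb R\to\mathbb R$ be Lipschitz, and consider
$$\partial_tu=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad u(0)\equiv1 .$$
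Write $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ for the heat kernel, $B(x,r)$ for a closed ball, and $B_r=B(0,r)$. Let $\|\cdot\|_k$ be the $L^k(\Omega)$ norm, and put
$$\tilde g(x)=g(-x),\qquad \hat g(\xi)=\int e^{i\xi\cdot y}g(y)\,dy,\qquad \langle g_1,g_2\rangle_f=\int (g_1*\tilde g_2)\,df .$$
The noise is the centered Gaussian family $\eta(\phi)$, indexed by the real functions $\phi\in\mathcal D=C_c(\mathbb R_+\times\mathbb R^d)$, with covariance
$$Q(\phi,\psi)=\int_0^\infty\langle\phi(s),\psi(s)\rangle_f\,ds .$$

Call a random field $Z$ *admissible* if it is predictable and $\sup_{t\le T,\,x}\|Z(t,x)\|_k<\infty$ for all $T>0$ and $k\ge2$. A *solution* is an admissible field $u$ such that, for every $(t,x)$, almost surely
$$u(t,x)=1+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,\eta(ds\,dy).\tag{1}$$
Uniqueness is up to modification.

For a stationary field $U$ on $\mathbb R^d$ and a set $E$ in the product $\sigma$-field, the event $\{U\in E\}$ is *invariant* if it equals $\{U(\cdot+x)\in E\}$ a.s. for each $x$. The field is *ergodic* if every invariant event has probability $0$ or $1$.

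We consider the two hypotheses of [1].

**(D)** $f$ is a nonnegative, nonnegative-definite tempered measure, and
$$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty .$$
Here $\mu=\hat f$ is the tempered measure with $\int g\,df=\int\hat g\,d\mu$ for all Schwartz functions $g$.

**(S)** $f=h*\tilde h$, where $h\in L^p_{\rm loc}(\mathbb R^d)$ may be signed, $1<p<\infty$, $q=p/(p-1)$, and
$$\int_0^1M(r)\,\omega_d(r)\,dr<\infty,\qquad M(r)=\|h\|_{L^p(B_r)}\|h\|_{L^q(B_r^c)}+\|h\|_{L^2(B_r^c)}^2 .$$
Here $\omega_1(r)=1$, $\omega_2(r)=r\log(e\vee r^{-1})$, and $\omega_d(r)=r$ for $d\ge3$.

**Theorem 1.** *Assume (D). There is a unique solution, and $u(t)$ is stationary for every $t>0$. The following are equivalent:*

- *(a) $\mu\{0\}=0$;*
- *(b) $\mu$ has no atoms;*
- *(c) $f(B_r)=o(r^d)$ as $r\to\infty$.*

*If they hold, then $u(t)$ is ergodic for every $t>0$. If they fail and $\sigma(1)\ne0$, then $u(t)$ is ergodic for no $t>0$.*

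**Theorem 2.** *Assume (S). There is a unique solution, and $u(t)$ is stationary and ergodic for every $t>0$.*

If $\sigma(1)=0$, then $u\equiv1$. So Theorem 1 decides ergodicity for every $\sigma$.

### Previous work

Well-posedness under (D) is due to Dalang [3]. Theorems 1 and 2 are the main results of Chen, Khoshnevisan, Nualart and Pu [1, Theorems 1.1 and 1.3], with one difference: they prove non-ergodicity only for constant $\sigma$, and in an example with constant $f$.

Their proof first establishes Malliavin differentiability and the bound $\|D_{s,y}u(t,x)\|_k\le CG_{t-s}(x-y)$. It then uses the Clark–Ocone formula to bound the variance of spatial averages, and concludes with the mean ergodic theorem. The method of Poincaré inequalities remains in use for related equations [8, 9, 10].

For nonnegative $f$, the same authors later extended ergodicity to all stochastically continuous fields obtained by shifting a square-integrable functional of the noise [2, Theorem 3.6]. They describe that result as a non-trivial variation on [1] that uses similar ideas.

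The classical model is the Fomin–Grenander–Maruyama theorem: a continuous stationary Gaussian field is ergodic if and only if its spectral measure has no atoms [6], [7, Appendix B].

### What is new

1. **The proof.** Ergodicity in both theorems comes from one zero–one law, Lemma 3, proved from scratch in three short steps. We use no Malliavin calculus, Poincaré inequality, chaos expansion or ergodic theorem.

   We also do not quote or extend the Fomin–Grenander–Maruyama theorem. Its usual proof passes through the absence of atoms and Wiener's lemma. A one-line average in physical space replaces both steps. In particular, Theorem 2 needs no spectral analysis of $f$.

2. **The converse for every $\sigma$ with $\sigma(1)\neq0$.** To my knowledge this is new. Section 6 obtains the corresponding converse for mixing as a by-product.

The quantitative variance bounds that [1] uses as tools (its Theorems 1.6 and 1.7) are bypassed, and we do not reprove them.

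Several ingredients are borrowed, and each is proved below. Turning small Gaussian covariances into asymptotic independence goes back to Itô [5], and doing so along a sequence of shifts is part of the usual proof of the Fomin–Grenander–Maruyama theorem. Viewing $u$ as a shifted functional of the noise is in [1, Lemma 7.1] and [2]. The weighted norms in Section 3 are from [11], the least-norm argument in Section 4 is from [12], and the splitting of $h$ in Section 5 is from [1].

### Conventions

Put $\nu=f$ under (D), and $\nu(dx)=(|h|*|\tilde h|)(x)\,dx$ under (S). Sections 2 and 3 use only that $\nu$ is a locally finite, nonnegative-definite measure with $|f|\le\nu$, and that
$$\int_0^\infty e^{-s}\kappa(s)\,ds<\infty,\qquad\text{where }\ \kappa(s)=\langle G_s,G_s\rangle_\nu=\int G_{2s}\,d\nu.\tag{2}$$
Under (D) we have $\kappa(s)=\int e^{-s|\xi|^2}\mu(d\xi)$, so (2) is the hypothesis itself. Under (S) these properties are checked in Section 5.

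We realize $\eta$ as the coordinate process on $\Omega=\mathbb R^{\mathcal D}$, with the completed product $\sigma$-field. This loses nothing: the existence and uniqueness proof in Lemma 4 works on any probability space, and constructs $u$ as a measurable function of $\eta$. Define
$$\phi_x(s,y)=\phi(s,y-x),\qquad(\theta_x\omega)(\phi)=\omega(\phi_x).$$
Then $\eta(\phi)\circ\theta_x=\eta(\phi_x)$. The maps $\theta_x$ form a group and preserve the filtration of the noise. They preserve $\mathrm P$ because $Q(\phi_x,\psi_x)=Q(\phi,\psi)$.

## 2. The zero–one law

**Lemma 3.** *Suppose $\nu(B_r)=o(r^d)$. If an event $A$ satisfies $\theta_x^{-1}A=A$ a.s. for each $x$, then $\mathrm P(A)\in\{0,1\}$.*

*Proof.* **Step 1: there are large balls of small mass.** For fixed $n$, Tonelli's theorem gives
$$\frac1{|B_r|}\int_{B_r}\nu(B(x,n))\,dx\le\frac{|B_n|\,\nu(B_{r+n})}{|B_r|}\longrightarrow0\qquad(r\to\infty).$$
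So we can choose $x_n$ with $\nu(B(x_n,n))\le1/n$.

**Step 2: shifting by $x_n$ decorrelates the noise.** Let $\phi,\psi\in\mathcal D$. The function $\int_0^\infty\phi_x(s)*\tilde\psi(s)\,ds$ is bounded in absolute value by some $C$ and supported in $B(x,R)$, with $C$ and $R$ independent of $x$. Hence
$$|Q(\phi_x,\psi)|\le C\,\nu(B(x,R)),\tag{3}$$
and $Q(\phi_{x_n},\psi)\to0$. For $X=e^{i\eta(\phi)}$ and $Y=e^{i\eta(\psi)}$, the Gaussian characteristic function gives
$$\mathrm E[(X\circ\theta_x)Y]=\mathrm EX\,\mathrm EY\,e^{-Q(\phi_x,\psi)}.$$
Therefore
$$\mathrm E[(X\circ\theta_{x_n})\,Y]\longrightarrow\mathrm EX\;\mathrm EY.\tag{4}$$

**Step 3: density.** The variables $e^{i\eta(\phi)}$ span a dense subspace of $L^2(\Omega)$. Indeed, let $W$ be orthogonal to all of them. Since $\eta$ is a.s. linear, the image of the measure $W\,d\mathrm P$ under any vector $(\eta(\phi^1),\dots,\eta(\phi^m))$ has zero Fourier transform. So $W$ integrates to zero over every cylinder set, and $W=0$.

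Both sides of (4) are bilinear in $(X,Y)$ and bounded by $\|X\|_2\|Y\|_2$. Hence (4) holds for all $X,Y\in L^2(\Omega)$. Taking $X=Y=\mathbf 1_A$ gives $\mathrm P(A)=\mathrm P(A)^2$. ∎

## 3. The solution commutes with shifts

This section is the standard Picard iteration. We include it because well-posedness is part of Theorem 2.

We use Walsh's stochastic integral [4, Chapter 2], with $\nu$ providing the dominating measure. It is defined for predictable $H$ whenever the right side of (6) below is finite for $k=2$. It is centered, and
$$\mathrm E\Big[\int H\,d\eta\int H'\,d\eta\Big]=\mathrm E\int_0^\infty\langle H(s),H'(s)\rangle_f\,ds,\tag{5}$$
$$\Big\|\int H\,d\eta\Big\|_k^2\le c_k\int_0^\infty\big\langle\|H(s,\cdot)\|_k,\|H(s,\cdot)\|_k\big\rangle_\nu\,ds\qquad(k\ge2).\tag{6}$$
Here (5) is the isometry. Inequality (6) is the Burkholder–Davis–Gundy inequality followed by those of Minkowski and Cauchy–Schwarz. We also have
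$$\Big(\int H\,d\eta\Big)\circ\theta_x=\iint \big(H(s,y-x)\circ\theta_x\big)\,\eta(ds\,dy)\quad\text{a.s.}\tag{7}$$
For elementary integrands this is the definition of $\theta_x$. It extends to the rest by $L^2$ approximation, since $\theta_x$ preserves $\mathrm P$ and $\langle\cdot,\cdot\rangle_\nu$ is translation invariant.

**Lemma 4.** *There is a unique solution. It is $L^2$-continuous on $[0,\infty)\times\mathbb R^d$, and for all $t,x,z$,*
$$u(t,z)\circ\theta_x=u(t,z+x)\quad\text{a.s.}\tag{8}$$

*Proof.* For admissible $Z$, let $\Gamma Z$ be the right side of (1) with $Z$ in place of $u$. By (6) and (2), $\Gamma Z$ satisfies the required moment bounds.

To see that $\Gamma Z$ is $L^2$-continuous, take $\chi_n\in C_c((0,\infty)\times\mathbb R^d)$ with $0\le\chi_n\uparrow1$. Replace $G$ by the continuous, compactly supported kernel $\chi_nG$. The resulting field is $L^2$-continuous by (6). On $[0,T]\times\mathbb R^d$, the squared $L^2$ error of this replacement is at most
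$$C_T\int_0^T\langle(1-\chi_n(s))G_s,G_s\rangle_\nu\,ds,$$
which tends to $0$ by dominated convergence. Being adapted and $L^2$-continuous, $\Gamma Z$ has a predictable version. So $\Gamma$ preserves admissibility.

Fix $T$ and $k$, and put $N(Z)=\sup_{t\le T,\,x}e^{-\beta t}\|Z(t,x)\|_k$. By (6),
$$N(\Gamma Z-\Gamma Z')^2\le\Big(c_k\operatorname{Lip}(\sigma)^2\int_0^\infty e^{-2\beta s}\kappa(s)\,ds\Big)N(Z-Z')^2 .$$
By (2), the factor in parentheses is less than $1$ for large $\beta$. This proves uniqueness. It also shows that the iterates $u_0\equiv1$, $u_{n+1}=\Gamma u_n$ converge in every $L^k$, uniformly on every $[0,T]\times\mathbb R^d$. The limit is adapted and $L^2$-continuous, and its predictable version is a solution.

Finally, $u_0$ satisfies (8). If $u_n$ does, then (7) gives
$$u_{n+1}(t,z)\circ\theta_x=1+\int_0^t\!\!\int G_{t-s}(z+x-y)\,\sigma\big(u_n(s,y-x)\circ\theta_x\big)\,\eta(ds\,dy)=u_{n+1}(t,z+x).$$
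Letting $n\to\infty$ proves (8). ∎

**Corollary 5.** *The field $u(t)$ is stationary. If $\nu(B_r)=o(r^d)$, it is ergodic.*

*Proof.* A set $E$ in the product $\sigma$-field depends on countably many coordinates. So (8) gives
$$\{u(t,\cdot+x)\in E\}=\theta_x^{-1}\{u(t)\in E\}\quad\text{a.s.}$$
Stationarity follows because $\theta_x$ preserves $\mathrm P$. Ergodicity follows from Lemma 3. ∎

## 4. Proof of Theorem 1

Lemma 4 and Corollary 5 give existence, uniqueness and stationarity, and show that (c) implies ergodicity.

**(a) ⇔ (b), and (a) ⇒ (c).** For $\zeta\in\mathbb R^d$, the definition of $\mu$ and dominated convergence give
$$\int e^{-i\zeta\cdot y}G_s(y)\,f(dy)=\int e^{-s|\xi-\zeta|^2/2}\mu(d\xi)\longrightarrow\mu\{\zeta\}\qquad(s\to\infty).$$
Since $f\ge0$, the modulus of the left side is largest at $\zeta=0$. Thus $\mu\{\zeta\}\le\mu\{0\}$, which proves (a) ⇔ (b).

On $B_r$ we have $G_{r^2}\ge c\,r^{-d}$, with $c=(2\pi)^{-d/2}e^{-1/2}$. Hence
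$$c\,r^{-d}f(B_r)\le\int G_{r^2}\,df\longrightarrow\mu\{0\},$$
which proves (a) ⇒ (c).

**If $\mu\{0\}>0$ and $\sigma(1)\ne0$, then $u(t)$ is not ergodic.** Fix $t>0$. By Lemma 4, $m(s)=\mathrm E\,\sigma(u(s,y))$ does not depend on $y$, is continuous, and has $m(0)=\sigma(1)\neq0$. Therefore
$$w(\xi)=\int_0^tm(s)^2e^{-(t-s)|\xi|^2}ds>0\qquad\text{for all }\xi .$$

Take a finite real combination $Y=\sum_ja_ju(t,x_j)$, and put $g_s(y)=\sum_ja_jG_{t-s}(x_j-y)$. By (1),
$$Y-\mathrm EY=\int_0^t\!\!\int g_s(y)\,m(s)\,\eta(ds\,dy)+\int_0^t\!\!\int g_s(y)\big[\sigma(u(s,y))-m(s)\big]\eta(ds\,dy).$$
The first integrand is deterministic and the second is centered. So the two integrals are orthogonal by (5), and
$$\operatorname{Var}Y\ge\int_0^tm(s)^2\langle g_s,g_s\rangle_f\,ds=\int\Big|\sum_ja_je^{i\xi\cdot x_j}\Big|^2w(\xi)\,\mu(d\xi).\tag{9}$$

Let $K$ be the closed convex hull of $\{u(t,x):x\in\mathbb R^d\}$ in $L^2(\Omega)$. By (9), every element of $K$ has variance at least $w(0)\mu\{0\}>0$.

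By (8), each isometry $Y\mapsto Y\circ\theta_x$ maps $K$ onto itself. It therefore fixes the unique element $Y_*$ of least norm in $K$. Now $Y_*$ is a.s. equal to a measurable function of $u(t)$, and it is not constant. So some level set $\{Y_*>\lambda\}$ is an invariant event with probability strictly between $0$ and $1$.

**(c) ⇒ (a).** Neither condition involves $\sigma$, so take $\sigma\equiv1$. Under (c), $u(1)$ is ergodic. By the preceding step, $\mu\{0\}=0$. ∎

## 5. Proof of Theorem 2

Put $F=|h|*|\tilde h|$, so that $\nu=F\,dx$ and $|f|\le F$. By Lemma 4 and Corollary 5, it suffices to show that $\nu$ is locally finite and nonnegative definite, satisfies (2), and has $\nu(B_r)=o(r^d)$.

Split $|h|=h_0+h_1$, where $h_0=|h|\mathbf 1_{B_r}$. If $|x|\ge2r$, then $(h_0*\tilde h_0)(x)=0$. Hölder's inequality then gives
$$F(x)=\big(h_0*\tilde h_1+h_1*\tilde h_0+h_1*\tilde h_1\big)(x)\le2M(r).\tag{10}$$

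**Away from the origin.** Fix $r\le\frac12$ with $M(r)<\infty$. By (10), $F$ is bounded outside $B_1$. Each nonzero term in (10) is a convolution of an $L^p$ function with an $L^q$ function, or of two $L^2$ functions. Such a convolution vanishes at infinity, as one sees by approximating both factors by compactly supported functions. Thus $F(x)\to0$ as $|x|\to\infty$.

**Near the origin.** Let $v=\int_0^\infty e^{-s}G_{2s}\,ds$. This is a positive, radially decreasing probability density, and
$$v(x)\le C|x|^{1-d}\omega_d(|x|)\qquad(0<|x|\le1).$$
To check this for $d=1$, drop the factor $e^{-|x|^2/4s}$. For $d\ge3$, drop $e^{-s}$ and rescale. For $d=2$, split the integral at $s=|x|^2$ and $s=1$.

Apply (10) with $r=|x|/2$. Polar coordinates and the inequality $\omega_d(2r)\le2\omega_d(r)$ give
$$\int_{B_1}vF\,dx\le C'\int_0^{1/2}M(r)\,\omega_d(r)\,dr<\infty .$$

**Conclusion.** The two estimates give $\int vF\,dx<\infty$, which is (2). Since $v$ is bounded below on each ball, $F$ is locally integrable. As $F$ also vanishes at infinity, $\nu(B_r)=o(r^d)$. Finally, Fubini's theorem gives
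$$\langle g,g\rangle_\nu=\|g*|h|\|_{L^2}^2\ge0\qquad\text{for }g\in C_c(\mathbb R^d),$$
and likewise $\langle g,g\rangle_f=\|g*h\|_{L^2}^2\ge0$. ∎

## 6. A by-product: mixing

This section is not needed for Theorems 1 and 2. Call $u(t)$ *mixing* if $\mathrm E[(X\circ\theta_x)Y]\to\mathrm EX\,\mathrm EY$ as $|x|\to\infty$, for all square-integrable functions $X,Y$ of $u(t)$.

**Corollary 6.** *Let $t>0$. Under (S), $u(t)$ is mixing. Under (D) with $\sigma(1)\ne0$, $u(t)$ is mixing if and only if*
$$(v*f)(x)=\int\frac{e^{i\xi\cdot x}}{1+|\xi|^2}\,\mu(d\xi)\longrightarrow0\qquad(|x|\to\infty).\tag{11}$$

Sufficiency, and necessity for constant $\sigma$, are in [1, Corollaries 9.1 and 9.4].

*Proof.* Under (S), $\nu(B(x,R))\to0$ for every $R$, because $F$ vanishes at infinity. The same holds under (11), because $v$ is bounded below on $B_R$. By (3), Steps 2 and 3 of Lemma 3 then prove (4) along every sequence with $|x_n|\to\infty$.

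Conversely, assume (D), $\sigma(1)\neq0$, and that $u(t)$ is mixing. Its covariance function is continuous and vanishes at infinity. By Bochner's theorem it is the Fourier transform $\hat\rho$ of a finite measure $\rho$.

The proof of (9) did not use $\mu\{0\}>0$. That inequality says that the real, even, continuous function $\hat\rho-\widehat{w\mu}$ is nonnegative definite. Bochner's theorem then gives $w\mu\le\rho$.

Since $w>0$, the finite measure $(1+|\xi|^2)^{-1}\mu(d\xi)$ has a density in $L^1(\rho)$. Approximate this density in $L^1(\rho)$ by trigonometric polynomials. This exhibits the function in (11) as a uniform limit of finite linear combinations of translates of $\hat\rho$. Hence it vanishes at infinity. ∎
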